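\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\PP}{\mathbb P_g}
\newcommand{\M}{\mathcal M}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\arsinh}{arsinh}
\allowdisplaybreaks[1]
\title{Large deviations for short geodesics\\ on random hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Mirzakhani and Petri proved that the number of primitive closed geodesics
of length at most $L$ on a Weil--Petersson random surface of genus $g$
has a Poisson limit. For $L<2\arsinh1$ this number ranges from $0$ to
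$3g-3$, and their theorem describes only its bounded values. We determine
the probability of the value $k$ over the whole range. We obtain an
asymptotic equivalent within $o(\sqrt g)$ of either end, and elsewhere a
formula whose error is subexponential in the distance to the nearer end.
The Poisson formula holds for $k=o(g^{1/3})$ and fails at order $g^{1/3}$.
At order $\sqrt g$, a positive proportion of the short geodesics bound
pairs of pants. When $3g-3-k$ has order $g^{4/5}$, the large component of
the thick part disappears discontinuously at an explicit threshold.
\end{abstract}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
Let $\PP$ be the Weil--Petersson probability measure on the moduli space
of closed hyperbolic surfaces of genus $g$, and let $N_L$ count the
unoriented primitive closed geodesics of length at most $L$. For fixed
$L$ and $k$, Mirzakhani and Petri \cite{MP} proved
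\begin{equation}\label{eq:MP}
 \lim_{g\to\infty}\PP(N_L=k)=e^{-\Lambda}\frac{\Lambda^k}{k!},\qquad
 \Lambda=\Lambda(L)=\int_0^L\frac{\cosh x-1}{x}\,\dd x.
\end{equation}
We fix $0<L<L_0=2\arsinh1$ and call these geodesics \emph{short}. They are
simple and pairwise disjoint \cite[Chapter 4]{Bus}, so $N_L\leq3g-3$.
The event $N_L\geq k$ is a neighborhood of the boundary strata of
codimension $k$. This paper solves the large deviation problem for
$N_L$, in which $k$ depends on $g$ in an arbitrary way.

Earlier results concern the two ends of the range. Mirzakhani \cite{Mir13}
showed that $\PP(N_L\geq1)$ has order $L^2$ for small $L$, and
Lipnowski--Wright \cite{LW} developed inclusion--exclusion over short
geodesics. Guth--Parlier--Young \cite{GPY} estimated the volume of the set
of surfaces with a short pants decomposition, up to factors exponential
in $g$. To our knowledge the intermediate range has not been treated.
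For triangles in sparse random graphs, a change from Poisson to clustered
behavior in the upper tail was established by Ganguly--Hiesmayr--Nam
\cite{GHN}.

Put $G=2g-2$ and $j=3g-3-k$. Define
\begin{gather*}
 s(x)=\frac{\sinh(x/2)}{x/2},\qquad
 v(\chi)=\sqrt{\frac2{\pi\chi}}\,(4\pi^2)^{\chi-1}\Gamma(\chi),\\
 Q(y)=\int_0^Lx\,(s(x)+y)^2\,\dd x=q_0+2q_1y+q_2y^2.
\end{gather*}
Thus $q_0=2\Lambda$ and $q_2=L^2/2$. For $j\geq1$, set
\begin{equation}\label{eq:W}
 W_{g,k}=\sum_{0\leq m\leq2k/3}t_m,\qquad
 t_m=\frac{[y^{3m}]Q(y)^k}{2^kk!}\,\frac{(3m)!}{6^mm!}\,
 \frac{v(G-m)}{v(G)}.
\end{equation}
The \emph{pieces} of a surface are the components obtained by cutting
along all its short geodesics. The term $t_m$ accounts for surfaces in
which $m$ pieces are pairs of pants.

\begin{theorem}[Uniform formula]\label{thm:main}
Put $\kappa=(k+1)^2/j$. As $g\to\infty$, uniformly for $k\geq0$ with
$j\geq g^{2/3}$,
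\[
 \PP(N_L=k)=e^{-\Lambda}\,W_{g,k}\,
 \exp\bigl(O_L(\min\{\kappa,\kappa^{2/3}\})\bigr).
\]
\end{theorem}

The error in the exponent tends to zero for $k=o(\sqrt g)$. It is
$o(\min\{k,j\})$ whenever $k\geq1$ and $j/g^{4/5}\to\infty$.

\begin{corollary}\label{cor:regimes}
\textup{(i)} If $k=O(g^{1/3})$, then
\[
 \PP(N_L=k)\sim e^{-\Lambda}\frac{\Lambda^k}{k!}
 \exp\left(\frac{q_1^3}{6\pi^2q_0^3}\,\frac{k^3}g\right).
\]
\textup{(ii)} Suppose $k/\sqrt g\to x\in(0,\infty)$. Let $y>0$ be the
unique solution of $4\pi\sqrt y\,Q(y)=xQ'(y)$, and put
$u=yQ'(y)/(3Q(y))$. Then
\[
 \PP(N_L=k)=\frac1{k!}\left(\frac{Q(y)}2e^{-2u}+o(1)\right)^k.
\]
Given $N_L=k$, the number of pieces that are pairs of pants, divided by
$k$, tends to $u$ in probability.

\noindent\textup{(iii)} If $k\geq\sqrt g$ and $j\geq g^{2/3}$, then
\[
 \PP(N_L=k)=\left(\frac{eL^6k}{2^{10}\pi^4g^2}\right)^{k/3}
 \left(\frac j{3g-3}\right)^{2j/3}
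 \exp\bigl(O_L((kj)^{1/3}+\kappa^{2/3})\bigr).
\]
\end{corollary}

For $k$ proportional to $g$, the probability is therefore
$g^{-k/3}e^{O(g)}$, whereas the Poisson formula would give
$g^{-k}e^{O(g)}$. To describe the remaining range, put
\[
 \Pi_g=(2\pi)^{3/2}\sqrt{g-1}
 \left(\frac{3eL^6}{2^{10}\pi^4(g-1)}\right)^{g-1},\qquad
 \theta=\frac{4\pi^2}{L^2}-1,\qquad
 \beta=\frac{32\pi^2}{(3L^2)^{3/2}}.
\]
Let $\rho\approx0.676$ be the positive root of $-\log(1-\rho)=5\rho/3$,
and set
\[
 x_*=\left(\frac{\theta}{(1-\rho)(\beta\rho)^{2/3}}\right)^{3/5},\qquad
 f_x(t)=(x-t)\log\frac{e\theta}{x-t}+\frac{2t}3\log\frac{\beta t}e.
\]

\begin{theorem}[Transition near the maximum]\label{thm:top}
\textup{(i)} There is $c=c(L)>0$ such that, uniformly for
$0\leq j\leq cg^{4/5}$,
\[
 \PP(N_L=3g-3-j)=\Pi_g\frac{(\theta g)^j}{j!}
 \exp\bigl(O_L((j^2+1)/g)\bigr).
\]
\textup{(ii)} If $j/g^{4/5}\to x\in(0,\infty)$, then
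\[
 \PP(N_L=3g-3-j)=\Pi_g\,g^{j/5}
 \exp\Bigl(g^{4/5}\bigl(\max_{0\leq t\leq x}f_x(t)+o(1)\bigr)\Bigr).
\]
For $x\neq x_*$ the maximum is attained at a single point $\tau(x)$.
Given $N_L=3g-3-j$, the area of the largest piece, divided by $g^{4/5}$,
then tends to $4\pi\tau(x)/3$ in probability. We have $\tau(x)=0$ for
$x<x_*$. For $x>x_*$, it is the larger root of
$(x-t)(\beta t)^{2/3}=\theta$, and $\tau(x)\to\rho x_*$ as
$x\downarrow x_*$.
\end{theorem}

The variational problem in (ii) resembles the one found by
Biskup--Chayes--Koteck\'y \cite{BCK} for the formation of a droplet.

The proofs require volumes with a growing number of boundary components.
Mirzakhani--Zograf \cite{MZ} treated $o(\sqrt g)$ cusps, and
Wang et al.\ \cite{Wang} recently treated any number of cusps. We need
positive lengths on all the boundaries, and we obtain a sufficient
estimate in Section~\ref{sec:volumes} by adding them one at a time.
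Section~\ref{sec:split} bounds the sums over splittings.
Section~\ref{sec:thick} bounds from below the probability that a large
piece has no short geodesic, by continuing this probability to complex
values of $L$. Theorems~\ref{thm:main} and~\ref{thm:top} are proved in
Sections~\ref{sec:pants} and~\ref{sec:top}. For $L>L_0$ the geodesics may
cross, and we prove only a tail bound, in Appendix~\ref{app:long}.

\section{The cutting formula and exact identities}
Fix $R\geq2$. All boundary lengths below lie in $[0,R]$, and the constants
$C,c>0$ depend only on $L$ and $R$. Outside the appendix one may take
$R=2$. We always assume that $g$ is sufficiently large.

A stable type $(h,n)$ has \emph{size} $\chi=2h-2+n$ and \emph{dimension}
$d=3h-3+n$, so $3\chi=2d+n$. Every stable type other than $(0,3)$ satisfies
\begin{equation}\label{eq:types}
 d\geq1,\qquad \chi\leq2d,\qquad n\leq4d.
\end{equation}
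Let $V_h(\bl)$ be the orbifold Weil--Petersson volume of $\M_{h,n}(\bl)$,
where $\bl=(\ell_1,\ldots,\ell_n)$, and let $V_{h,n}$ be its value at
zero. Thus $V_{0,3}=1$ and $V_{1,1}=\pi^2/12$. Write
$s(\bl)=\prod_is(\ell_i)$. For fixed $n$,
\begin{equation}\label{eq:MZ}
 V_h(\bl)=v(\chi)s(\bl)\bigl(1+O_n(\chi^{-1})\bigr).
\end{equation}
This is the theorem of Mirzakhani--Zograf \cite{MZ}, combined with
\cite[Proposition 3.1]{MP} and with the value of the constant determined
by Liu--Xu \cite{LX}. That value affects only the prefactor of $\Pi_g$.
Stirling's formula gives
\begin{equation}\label{eq:v}
 v(\chi)=\frac1{2\pi^2\chi}\left(\frac{4\pi^2\chi}e\right)^\chi
 \bigl(1+O(\chi^{-1})\bigr).
\end{equation}

Take $n$ labelled legs and $r$ labelled edges, each consisting of two
labelled half-edges. A \emph{pattern} is a partition of the legs and
half-edges into blocks, with a genus for each block that makes it stable.
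We also call these blocks pieces. A pattern is \emph{connected} if the
edges join its pieces into a connected graph. Mirzakhani's integration
formula \cite{Mir07}, summed over topological types, reads
\begin{equation}\label{eq:cut}
 \int_{\M_{h,n}(\bl)}\sum_\gamma F(X\setminus\gamma)\,\dd X
 =\frac1{2^rr!}\sum_P\int_{\mathbb R_+^r}
 \left(\int_{\M_P(\bl,\mathbf x)}F\right)\prod_{i=1}^rx_i\,\dd x_i.
\end{equation}
Here $F\geq0$, and $\gamma$ runs over \emph{multicurves} with $r$
components, that is, sets of $r$ disjoint interior simple closed
geodesics. The sum on the right is over connected patterns of total size
$2h-2+n$, and $\M_P$ is the product of the moduli spaces of the pieces.

Let $T_h(\bl)$ be the volume of the set of surfaces in $\M_{h,n}(\bl)$
with no interior short geodesic. Since short geodesics are disjoint,
\eqref{eq:cut} gives
\begin{equation}\label{eq:exact}
 V_{g,0}\,\PP(N_L=k)=\frac1{2^kk!}\sum_P\int_{[0,L]^k}
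 \prod_{\text{pieces of }P}T\ \prod_{i=1}^kx_i\,\dd x_i.
\end{equation}
The patterns here are connected, with no legs and $k$ edges. Their pieces
have total size $G$ and total dimension $j$.

Write
\[
 V_h(\bl)=\sum_{\bd}J_h(\bd)\prod_i\frac{(\ell_i/2)^{2d_i}}{(2d_i+1)!}.
\]
The coefficients are nonnegative and nonincreasing in each $d_i$
\cite{Mir13}. We use three identities, in the form collected in
\cite{Mir13,MZ}. Terms with a negative index or an unstable type are zero.
The first is the difference form of Mirzakhani's recursion, valid when
the left side has size at least two:
\begin{align}
 J_h(a,\bd)-J_h(a+1,\bd)
 =\sum_{b\geq0}\Delta_b\biggl[\,&4\sum_i(2d_i+1)
 J_h(a+b+d_i-1,\bd_{\hat\imath})\label{eq:rec}\\
 &+8\sum_{u+u'=a+b-2}\Bigl(J_{h-1}(u,u',\bd)
 +\sum_{h',I}J_{h'}(u,\bd_I)J_{h-h'}(u',\bd_{I^c})\Bigr)\biggr].\notag
\end{align}
The constants $\Delta_b\geq0$ decay exponentially, and $\hat\imath$ denotes
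omission of the $i$th entry. The other two are the dilaton and KdV
identities \cite{DN,LX09}:
\begin{gather}
 \chi J_h(\bd)=\sum_{a\geq1}w_aJ_h(a,\bd),\qquad
 w_a=\frac{(-1)^{a-1}a\pi^{2a-2}}{2(2a+1)!},\qquad
 \sum_aw_a=\frac1{4\pi^2},\label{eq:dilaton}\\
 J_h(1,0,\bd)=J_{h-1}(0^4,\bd)
 +6\sum_{h',I}J_{h'}(0,0,\bd_I)J_{h-h'}(0,0,\bd_{I^c}).\notag
\end{gather}
Monotonicity and these two identities imply
\begin{gather}
 V_h(0,\bl)\leq V_h(x,\bl)\leq s(x)V_h(0,\bl),\label{eq:a}\\
 \chi V_h(\bl)\leq CV_h(0,\bl),\label{eq:b}\\
 V_{h-1}(0^4,\bl)+\sum_{h',I}V_{h'}(0,0,\bl_I)V_{h-h'}(0,0,\bl_{I^c})
 \leq V_h(0,0,\bl).\label{eq:c}
\end{gather}
By \eqref{eq:c}, every $V_{h,n}$ is bounded by a volume of the same size
with at most three cusps. Hence, for all stable types,
\begin{equation}\label{eq:upper}
 V_h(\bl)\leq V_{h,n}\,s(\bl)\leq Cv(\chi)s(\bl).
\end{equation}

\section{Volumes with many boundary components}\label{sec:volumes}
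\begin{lemma}[Adding a boundary]\label{lem:add}
For $1\leq n\leq c\chi$ and $0\leq x\leq R$,
\[
 V_h(x,\bl)=4\pi^2\chi\,s(x)V_h(\bl)\bigl(1+O(n/\chi)\bigr).
\]
\end{lemma}
\begin{proof}
Write $V_h(x,\bl)=\sum_aB_a(x/2)^{2a}/(2a+1)!$, so that $B_0=V_h(0,\bl)$.
In \eqref{eq:rec}, replace each newly created index by zero, and sum over
$\bd$ against the powers of $\bl$. This gives
\begin{equation}\label{eq:adjacent}
 0\leq B_a-B_{a+1}\leq C\sum_iV_h(0,\bl_{\hat\imath})
 +C(a+1)\Bigl(V_{h-1}(0,0,\bl)+\sum_{h',I}S_{h',I}\Bigr),
\end{equation}
where $S_{h',I}=V_{h'}(0,\bl_I)V_{h-h'}(0,\bl_{I^c})$. The first sum is
at most $nV_h(\bl)\leq CnB_0/\chi$. By \eqref{eq:a} and \eqref{eq:c}, we
have $V_{h-1}(0^3,\bl)\leq CB_0$. Thus \eqref{eq:b} yields
\begin{equation}\label{eq:genus}
 V_{h-1}(0,0,\bl)\leq CB_0/\chi,\qquad V_{h-1}(0,\bl)\leq CB_0/\chi^2.
\end{equation}

For the separating terms we adapt the coarse separating estimate of
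\cite{LX}, keeping track of $n$ and $\bl$. Let $\chi_1,\chi_2$ be the
sizes of the two factors of $S_{h',I}$; their sum is $\chi$. For
$i\notin I$, equations \eqref{eq:a} and \eqref{eq:b} give
\[
 \chi_1S_{h',I}\leq
 CV_{h'}(0,0,\bl_I)V_{h-h'}(0,0,\bl_{I^c\setminus\{i\}}).
\]
Apply \eqref{eq:c} to $\bl_{\hat\imath}$ and sum over $i$. We obtain
$\sum\chi_1|I^c|S_{h',I}\leq CnB_0$. Fix a small $\epsilon>0$. The terms
with $\chi_1\geq\epsilon\chi$ and $I^c\neq\emptyset$ contribute
$O_\epsilon(nB_0/\chi)$, and so do the symmetric terms.

Each remaining term is $V_{p,1}V_{h-p}(0,\bl)$ with $2p-1<\epsilon\chi$.
By \eqref{eq:upper} and iteration of \eqref{eq:genus}, it is at most
$(Cp/\chi)^{2p}B_0$. For small $\epsilon$ these terms have sum
$O(B_0/\chi^2)$.

It follows from \eqref{eq:adjacent} that $B_a=B_0(1+O(a^2n/\chi))$ for
all $a$. Consequently $V_h(x,\bl)=s(x)B_0(1+O(n/\chi))$, while
\eqref{eq:dilaton} gives $4\pi^2\chi V_h(\bl)=B_0(1+O(n/\chi))$.
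\end{proof}

\begin{proposition}[Uniform volume estimate]\label{prop:volume}
Put $\mu=(n+1)^2/\chi$. For $n\leq c\chi$,
\[
 V_h(\bl)=v(\chi)s(\bl)e^{O(\mu)}.
\]
\end{proposition}
\begin{proof}
For $n\leq1$ this is \eqref{eq:MZ}. Add the other boundaries one at a
time. Since $v(\chi+1)/v(\chi)=4\pi^2\chi(1+O(\chi^{-1}))$, each step
changes $\log(V/(vs))$ by $O(n/\chi)$.
\end{proof}

\section{Splitting estimates}\label{sec:split}
Consider pieces of types $(h_i,n_i)$, $0\leq i\leq p$, with $p\geq1$.
Suppose that their sizes $\chi_i$ have sum $\chi$ and that $\chi_0$ is
the largest. Then $\chi_i\leq\chi/2$ for $i\geq1$, and
$\chi/\chi_0\leq2^p$. By \eqref{eq:v} and \eqref{eq:upper},
\begin{equation}\label{eq:product}
 \prod_{i=0}^pV_{h_i,n_i}\leq
 v(\chi)\prod_{i=1}^pC_0(\chi_i/\chi)^{\chi_i}
\end{equation}
for a constant $C_0$. For $A\geq1$, define
\[
 U_A(y)=C_0\sum_{\substack{h\geq0,\ n\geq1\\1\leq2h-2+n\leq A/2}}
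 \left(\frac{2h-2+n}A\right)^{2h-2+n}\frac{y^n}{n!}.
\]
Let $U_A^*$ be this sum without the type $(0,3)$, and let $U_A^{**}$ be
the sum without $(0,3)$ and $(0,4)$.

\begin{lemma}[Sums over small pieces]\label{lem:U}
For $0\leq y\leq cA$,
\[
 U_A'(y)\leq C\frac{1+y^2}A,\qquad
 U_A^*(y)\leq C\Bigl(\frac yA+\frac{y^4}{A^2}\Bigr),\qquad
 U_A^{**}(y)\leq C\Bigl(\frac yA+\frac{y^5}{A^3}\Bigr).
\]
\end{lemma}
\begin{proof}
For $r\geq1$,
\[
 \sum_{r\leq a\leq A/2}(a/A)^a\leq(2/A)^r\sum_{a\geq1}a^r2^{-a}
 \leq r!\,(C/A)^r.
\]
Take $r=n-2$ when $n\geq5$. When $n\leq4$, take $r=n$, which is
permissible except for the types $(0,3)$ and $(0,4)$. These two types
contribute $O(y^3/A)$ and $O(y^4/A^2)$. Summation over $n$ gives the three
bounds.
\end{proof}

Let $M_r(z)$ be the expected number of multicurves with $r$ components,
all of length at most $z$, on a random surface in $\M_{h,n}(\bl)$. By
\eqref{eq:cut}, it is a polynomial in $z$ with nonnegative coefficients.
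We have $M_0=1$, $M_r(0)=0$ for $r\geq1$, and $M_r=0$ for $r>3\chi/2$.

\begin{proposition}[Expected number of multicurves]\label{prop:moments}
Let $\chi$ be large, $n\leq c\chi$, and $0\leq z\leq R$. Then
\begin{equation}\label{eq:moments}
 M_r(z)\leq e^{C(1+\mu)}\frac{C^r(1+\mu^2+r^{2/3})^r}{r!}.
\end{equation}
If $\mu\leq1$, then $\sum_{r\geq0}|M_r(z)-\Lambda(z)^r/r!|=O(\mu)$.
\end{proposition}
\begin{proof}
Let $r\geq1$. Bound each volume in \eqref{eq:cut} by \eqref{eq:upper}.
The edge integrals and the factor $1/(2^rr!)$ then give
$\Lambda(z)^r/r!$. By Proposition~\ref{prop:volume}, the pattern with one
piece contributes at most $Ce^{C\mu}\Lambda(z)^r/r!$.

In any other connected pattern, every piece contains a half-edge. Set
aside a largest piece, which is determined by the others. Suppose that
the others have $a_i$ legs and $b_i\geq1$ half-edges, $1\leq i\leq p$.
For $0<y\leq2r$, the number of ordered choices of these blocks is at most
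\[
 \prod_i\frac{n^{a_i}(2r)^{b_i}}{a_i!\,b_i!}
 \leq\Bigl(\frac{2r}y\Bigr)^{2r}\prod_i\frac{n^{a_i}y^{b_i}}{a_i!\,b_i!}.
\]
Divide by $p!$, apply \eqref{eq:product}, and sum. The contribution of
these patterns to $M_r(z)$ is at most
\begin{equation}\label{eq:separating}
 e^{C\mu}\frac{\Lambda(z)^r}{r!}\Bigl(\frac{2r}y\Bigr)^{2r}
 \bigl(e^{U_\chi(n+y)-U_\chi(n)}-1\bigr).
\end{equation}
For $y=O(\chi^{2/3})$, Lemma~\ref{lem:U} gives
$U_\chi(n+y)-U_\chi(n)\leq Cy(\mu+y^2/\chi)$. With
$y=2r/(1+\mu+(r^2/\chi)^{1/3})$, this is $O(r)$, and \eqref{eq:moments}
follows.

Now let $\mu\leq1$. By \eqref{eq:moments}, the terms with $r>\sqrt\chi$
have sum $O(\chi^{-1})$. For $r\leq\sqrt\chi$, take $y=2r$. Then
\eqref{eq:separating} is at most $\mu C^r/r!$. By
Proposition~\ref{prop:volume}, the pattern with one piece contributes
$(1+O(r^2\mu))\Lambda(z)^r/r!$. This proves the second assertion.
\end{proof}

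\section{The volume of the thick part}\label{sec:thick}
\begin{proposition}[Thick volumes]\label{prop:thick}
For large $\chi$ and $n\leq c\chi$,
\[
 T_h(\bl)=e^{-\Lambda}v(\chi)s(\bl)\,e^{O(\mu+\mu^2)}.
\]
\end{proposition}
\begin{proof}
Consider the polynomial $\phi(z)=\sum_r(-1)^rM_r(z)$. Primitive closed
geodesics of length at most $L_0$ are simple and disjoint on a bordered
surface as well, as one sees by doubling. By inclusion--exclusion, for
$0\leq z\leq L_0$ the value $\phi(z)$ is the probability that no interior
closed geodesic has length at most $z$. In particular,
$\phi(L)=T_h(\bl)/V_h(\bl)$, and $0\leq\phi\leq\phi(L)$ on $[L,L_0]$.

By \eqref{eq:moments}, $|\phi(z)|\leq\sum_rM_r(2)\leq e^{C(1+\mu^2)}$
for complex $|z|\leq2$. Note that $L_0<2$. Let $\omega>0$ be the harmonic
measure of the slit $[L,L_0]$, seen from $0$, in
$\{|z|<2\}\setminus[L,L_0]$. It depends only on $L$. The two-constants
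theorem gives
\[
 1=\phi(0)\leq\phi(L)^\omega e^{C(1+\mu^2)}.
\]
Hence $e^{-C(1+\mu^2)}\leq\phi(L)\leq1$. For $\mu\leq1$,
Proposition~\ref{prop:moments} also gives $\phi(L)=e^{-\Lambda}+O(\mu)$.
Together these estimates show that $\phi(L)=e^{-\Lambda+O(\mu+\mu^2)}$.
Now apply Proposition~\ref{prop:volume}.
\end{proof}

For a vector $\bl$ of $n$ lengths, let $\Xi_\chi(\bl)$ be the sum of
$\prod T$ over all partitions of its entries into pieces of total size
$\chi$, none of type $(0,3)$. For $n=0$ we take the single closed piece.

\begin{lemma}[Pieces other than pants]\label{lem:Xi}
Let $\chi$ be large. Then
\begin{align}
 \Xi_\chi(\bl)&\leq e^{-\Lambda}v(\chi)s(\bl)e^{C(\mu+\mu^2)}
 &&(n\leq c\chi),\label{eq:Xi1}\\
 \Xi_\chi(\bl)&\leq Cv(\chi)s(\bl)(n/y)^ne^{Cy^4/\chi^2}
 &&(0<y\leq\min\{n,c\chi\}).\label{eq:Xi2}
\end{align}
\end{lemma}
\begin{proof}
The count leading to \eqref{eq:separating} shows that, for $0<y\leq n$,
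the partitions with at least two pieces contribute at most
$v(\chi)s(\bl)(n/y)^n(e^{U_\chi^*(y)}-1)$. With Lemma~\ref{lem:U} and
\eqref{eq:upper}, this gives \eqref{eq:Xi2}. For \eqref{eq:Xi1}, take
$y=n$, note that $U_\chi^*(n)\leq C(\mu+\mu^2)$, and apply
Proposition~\ref{prop:thick} to the partition with one piece.
\end{proof}

\section{Summation over pairs of pants}\label{sec:pants}
Consider a pattern in \eqref{eq:exact} with exactly $m$ pants. The other
pieces have
\[
 \nu=2k-3m\ \text{ half-edges and total size }\ \chi=G-m=(2j+\nu)/3.
\]
Let $S$ be the set of half-edges that belong to pants. Give it the weight
$\prod_eq_{|S\cap e|}$, where $e$ runs over the edges. This is the integral
in \eqref{eq:exact} when the product of thick volumes is replaced by one
factor $s(x_i)$ for each half-edge outside $S$.

The sets of cardinality $H$ have total weight $Q_{k,H}=[y^H]Q(y)^k$.
Adding an element to $S$ multiplies its weight by $q_1/q_0$ or $q_2/q_1$.
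Therefore
\begin{equation}\label{eq:ratio}
 \frac{Q_{k,H+1}}{Q_{k,H}}\asymp\frac{2k-H}{H+1},\qquad
 \frac{t_{m+1}}{t_m}\asymp\frac{\nu(\nu-1)(\nu-2)}{(m+1)\chi}.
\end{equation}
Since $1\leq s\leq\sqrt2$ on $[0,L_0]$, we also have
\begin{equation}\label{eq:q}
 q_0q_2\leq2q_1^2.
\end{equation}

\begin{lemma}[Connectedness]\label{lem:connected}
Let $k\geq1$. Choose $S$ of cardinality $3m$ with probability proportional
to its weight, divide it uniformly into triples, and let its complement
form one further piece. The resulting graph is connected with probability
at least $1-Cm/k$. If $\nu\geq1$, this probability is also at least $1/6$.
\end{lemma}
\begin{proof}
We may assume $m,\nu\geq1$. Let $E\leq3m/2$ be the number of edges
contained in $S$. The graph is disconnected only if, for some $i\geq1$,
the half-edges of $3i$ of these edges form $2i$ triples. Given $S$, the
probability of this event is at most
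\[
 \sum_{1\leq i\leq E/3}\binom E{3i}\binom m{2i}\binom{3m}{6i}^{-1}
 \leq\sum_{1\leq i\leq E/3}\binom{2m-E}i^{-1},
\]
by Vandermonde's identity. If $E<3m/2$, then $E/3<m/2<2m-E$, and the last
sum is at most $\min\{2/3,C/m\}$. The sum is empty for $E=0$. In all cases,
the conditional probability is therefore at most $CE/m$.

For $3m\leq k$, the inequality $q_0Q_{k-1,H}\leq Q_{k,H}$ and
\eqref{eq:ratio} bound the mean of $E$:
\[
 \mathbb E[E]=kq_2Q_{k-1,3m-2}/Q_{k,3m}\leq Cm^2/k.
\]
This proves the first assertion, which is trivial for $3m>k$. Finally,
suppose that $a=3m/2$ is an integer. The ratio of the probabilities of
$E=a-1$ and $E=a$ is $2a(k-a)q_1^2/(q_0q_2)\geq1$. Thus $E<3m/2$ with
probability at least $1/2$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=0$ follows from Proposition~\ref{prop:thick}. Let $k\geq1$,
and let $p_m$ be the probability that $N_L=k$ and exactly $m$ pieces are
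pants. Let $\pi_m$ be the probability of connectedness in
Lemma~\ref{lem:connected}, with $\pi_m=0$ when $\nu=0$.

For an upper bound on $p_m$, drop connectedness in \eqref{eq:exact} and use
\eqref{eq:Xi1}. For a lower bound, retain the patterns with only one piece
other than pants and use Proposition~\ref{prop:thick}. The genus of that
piece is an integer because $\chi-\nu$ is even. For $\nu\leq c\chi$ and
$\mu=(\nu+1)^2/\chi$, we obtain
\begin{equation}\label{eq:pm}
 \pi_mt_me^{-C(\mu+\mu^2)}\leq e^\Lambda p_m\leq t_me^{C(\mu+\mu^2)}.
\end{equation}

Suppose first that $\kappa$ is less than a small constant. Then
\eqref{eq:pm} applies to every $m$, with $\mu=O(\kappa)$. By
\eqref{eq:ratio}, $\sum mt_m\leq C(k^3/j)W_{g,k}$. Hence
$\sum\pi_mt_m\geq(1-C\kappa)W_{g,k}$, which proves the theorem in this
case.

Now suppose that $\kappa$ is bounded below. By \eqref{eq:ratio}, there is
$y_0=C(kj)^{1/3}\geq1$ such that
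\begin{equation}\label{eq:down}
 \frac{t_{m-1}}{t_m}\leq\frac{y_0^3}{(\nu+1)(\nu+2)(\nu+3)}
 \quad(\nu\leq4j),\qquad
 \frac{t_{m-1}}{t_m}\leq\frac{Ck}{\nu^2}\leq\frac12\quad(\nu>4j).
\end{equation}
Put $y=6y_0$. Since $j\geq g^{2/3}$, we have $y=o(j)$. For $\nu\leq y$,
estimate \eqref{eq:pm} applies with $\mu+\mu^2=O(\kappa^{2/3})$. The terms
$t_m$ with $\nu>y$ decrease geometrically in $\nu$, and a term with
$\nu=0$ is at most a constant times the term with $\nu=3$. The range
$1\leq\nu\leq y$ therefore carries a fixed proportion of $W_{g,k}$. As
$\pi_m\geq1/6$ there, the lower bound follows.

It remains to bound $p_m$ for $\nu>y$. By \eqref{eq:types}, it vanishes
unless $\nu\leq4j$. Iterate \eqref{eq:down}, starting from the value of
$\nu$ in $[y_0,y_0+3)$. This gives
$t_m\leq CW_{g,k}y_0^\nu/\nu!\leq CW_{g,k}(ey_0/\nu)^\nu$. By
\eqref{eq:Xi2},
\[
 p_m\leq Ct_m(\nu/y)^\nu e^{Cy^4/j^2}
 \leq CW_{g,k}(e/6)^\nu e^{C\kappa^{2/3}}.
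\]
Summation over $\nu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
(i) We have $t_0=\Lambda^k/k!$ and $t_m/t_0\leq(Ck^3/g)^m/m!$. For fixed
$m\geq1$,
\[
 (3m)!\,Q_{k,3m}=q_0^k\bigl((2kq_1/q_0)^{3m}+O_m(k^{3m-1})\bigr),\qquad
 \frac{v(G-m)}{v(G)}\sim(8\pi^2g)^{-m}.
\]
Dominated convergence gives the assertion.

(ii) By Stirling's formula, uniformly in $u=m/k\in[0,2/3]$,
\[
 \frac1k\log(k!\,t_m)=\psi(u)+o(1),\qquad
 \psi(u)=\inf_{y>0}\log\frac{Q(y)}{2y^{3u}}+2u\log\frac{3ux}{4\pi e}.
\]
For $0<u<2/3$ the infimum is attained where $3u=yQ'/Q$, and this $y$
increases from $0$ to $\infty$ with $u$. Thus $\psi'(u)=2\log(x/X(y))$,
where $X(y)=4\pi\sqrt y\,Q/Q'$. By \eqref{eq:q}, $Q'^2\geq QQ''$, so $X$
increases strictly from $0$ to $\infty$. Hence $\psi$ has a unique
maximum, at $X(y)=x$, with value $\log(Q(y)/2)-2u$. Since $\kappa$ is
bounded, Theorem~\ref{thm:main} and \eqref{eq:pm} give both assertions.

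(iii) Let $m=\lfloor2k/3\rfloor$. By \eqref{eq:down},
$t_m\leq W_{g,k}\leq Ce^{y_0}t_m$. Moreover $Q_{k,3m}=q_2^kk^{O(1)}$.
Stirling's formula and \eqref{eq:v} now give the stated expression.
\end{proof}

\section{The transition near the maximal number}\label{sec:top}
In this section $j=O(g^{4/5})$. We group the patterns in \eqref{eq:exact}
by the number $p_{h,n}$ of pieces of each type. A given collection of
pieces contributes
\begin{equation}\label{eq:pairing}
 \frac{q_2^k\,(2k-1)!!}{\prod p_{h,n}!\,(n!)^{p_{h,n}}}\;
 \mathbb E\Bigl[\mathbf 1_{\mathrm{connected}}\prod T\Bigr].
\end{equation}
The expectation is over a uniform pairing of the $2k$ half-edges and over
independent edge lengths with density $x/q_2$ on $[0,L]$.

\begin{lemma}[Random pairings]\label{lem:pairing}
\textup{(i)} If every piece has at least three half-edges, the pairing is
connected with probability $1-O(1/k)$.

\noindent\textup{(ii)} Let $Z$ be the product of $T$ over the $p\leq j$
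pieces of type $(0,4)$. For every pairing, the mean of $Z$ over the
lengths is at least $(\theta q_2)^p$. Moreover
$\mathbb EZ\leq(\theta q_2)^pe^{Cp^2/g}$.
\end{lemma}
\begin{proof}
(i) There are $a\leq2k/3$ pieces. A disconnected graph has a component
with $i$ pieces and $H$ half-edges, where $3i\leq H\leq k$. A given set of
this kind is paired within itself with probability
\[
 \binom k{H/2}\binom{2k}H^{-1}\leq\binom k{\lceil3i/2\rceil}^{-1}
 \leq\binom ai^{-1}\binom{k-a}{\lceil i/2\rceil}^{-1}.
\]
The sum over these sets is $O(1/k)$.

(ii) A four-holed sphere has volume $2\pi^2+\frac12\sum\ell_i^2$ and at
most one interior short geodesic. By \eqref{eq:cut},
\[
 T_0(\ell_1,\ldots,\ell_4)=2\pi^2+\tfrac12\textstyle\sum\ell_i^2-\tfrac32L^2.
\]
This is positive and increasing in the lengths. Its mean is
$2\pi^2-L^2/2=\theta q_2$, even if two boundaries are glued together.
Harris's inequality gives the lower bound.

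Let $Y$ count the edges with both ends on pieces of type $(0,4)$. Given
the pairing, the mean of $Z$ is at most $(\theta q_2)^pC^Y$. Revealing the
partners of the $4p$ half-edges in turn gives
$\mathbb EC^Y\leq(1+C'p/g)^{4p}$.
\end{proof}

For $j=0$, the prefactor in \eqref{eq:pairing}, divided by $V_{g,0}$, is
\[
 \frac{q_2^{3g-3}(3G-1)!!}{6^G\,G!\,V_{g,0}}=\Pi_g\bigl(1+O(g^{-1})\bigr),
\]
by \eqref{eq:MZ} and \eqref{eq:v}. In general $2k=3G-2j$, and the pieces
other than pants have total dimension $j$ and total size at most $2j$.
The prefactor divided by $V_{g,0}$ is therefore
\begin{equation}\label{eq:activities}
 \Pi_g\,e^{O((j^2+1)/g)}\prod_{(h,n)\neq(0,3)}\frac1{p_{h,n}!}
 \left(\frac{(6G)^\chi}{(3Gq_2)^d\,n!}\right)^{p_{h,n}}.
\end{equation}

Let $z_{h,n}$ be the quantity in parentheses, multiplied by $\theta q_2$
for the type $(0,4)$ and by $V_{h,n}s(L)^n$ otherwise. Then
$z_{0,4}=\theta G/2$. By Lemma~\ref{lem:pairing}, the probability of a
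collection is at most
\begin{equation}\label{eq:collection}
 \Pi_g\,e^{C(j^2+1)/g}\prod_{(h,n)\neq(0,3)}z_{h,n}^{\,p_{h,n}}/p_{h,n}!.
\end{equation}
Since $2d=3\chi-n$, for every $w>0$ we have
\begin{equation}\label{eq:zw}
 z_{h,n}w^d\leq C\Bigl(\frac\chi A\Bigr)^\chi\frac{y^n}{n!},\qquad
 A=\frac{e}{24\pi^2G}\Bigl(\frac{3Gq_2}w\Bigr)^{3/2},\qquad
 y=s(L)\Bigl(\frac{3Gq_2}w\Bigr)^{1/2}.
\end{equation}
Here $y/A\asymp w$ and $y^5/A^3\asymp gw^2$. For small $w$,
Lemma~\ref{lem:U} gives
\begin{equation}\label{eq:small}
 \sum_{\substack{(h,n)\neq(0,3),(0,4)\\\chi\leq A/2}}z_{h,n}w^d
 \leq C(w+gw^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
(i) For the lower bound, take $j$ pieces of type $(0,4)$, with all other
pieces pants, and apply Lemma~\ref{lem:pairing}. For the upper bound we
may assume $j\geq1$. Put $w=j/z_{0,4}$. Then
$A\asymp g^2j^{-3/2}$, so $A\geq4j$ if $c$ is small. Thus
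\eqref{eq:small} includes all the other types that can occur. If those
pieces have total dimension $i$, the four-holed spheres contribute
\[
 z_{0,4}^{\,j-i}/(j-i)!\leq w^iz_{0,4}^{\,j}/j!.
\]
The sum of the products in \eqref{eq:collection} is therefore at most
$e^{C(w+gw^2)}z_{0,4}^{\,j}/j!$, as required.

(ii) Put $K=g^{4/5}$ and $w=g^{-1/5}$, and allow constants to depend on
$x$. Then
\[
 z_{0,4}w\sim\theta K,\qquad \frac2{3A}\sim\frac\beta{eK},\qquad
 y=O(g^{3/5}).
\]
We estimate $w^j\PP(N_L=k)/\Pi_g$.

For the lower bound, fix $0<t\leq x$. Take one piece of dimension
$i=\lfloor tj/x\rfloor$ with three, four or five boundaries, and $j-i$
four-holed spheres. By Proposition~\ref{prop:thick}, the first piece has
thick volume at least $cv(\chi)$. Lemma~\ref{lem:pairing} and
\eqref{eq:activities} give the contribution
\[
 g^{O(1)}\frac{(z_{0,4}w)^{j-i}}{(j-i)!}
 \Bigl(\frac{2i}{3A}\Bigr)^{2i/3}e^{O(j^2/g)}=e^{K(f_x(t)+o(1))}.
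\]
The value $t=0$ is covered by continuity.

For the upper bound, call a piece \emph{large} if its size exceeds
$g^{3/4}$. There are $O(g^{1/20})$ large pieces. Call a piece
\emph{small} if it is neither large nor of type $(0,3)$ or $(0,4)$.
Let $D$ be the total dimension of the small pieces plus the total number
of boundaries of the large pieces. We sum \eqref{eq:collection} with an
additional factor $g^{D/100}$.

For the small pieces, apply \eqref{eq:small} with $w$ replaced by
$wg^{1/100}$. The corresponding $A$ has order $g^{0.785}$, so they
contribute a factor $\exp(O(g^{0.62}))$. For a large piece,
$\chi=(2d+n)/3\leq2j=O(A)$, and hence
$(\chi/A)^\chi\leq C^n(2d/(3A))^{2d/3}$. By \eqref{eq:zw}, summation over
$n$ at fixed $d$ costs a factor $\exp(Cg^{1/100}y)$. For all large pieces
together this is $e^{o(K)}$.

Fix the number $p$ of four-holed spheres and the dimensions of the large
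pieces; there are $e^{o(K)}$ choices. Let $i$ be the sum of these
dimensions and $d_*$ their maximum, both zero if there is no large piece.
The contribution, including the factor $g^{D/100}$, is at most
\begin{equation}\label{eq:droplet}
 e^{o(K)}\,\frac{(\theta K)^p}{p!}
 \Bigl(\frac{\beta i}{eK}\Bigr)^{2i/3}\Bigl(\frac{d_*}i\Bigr)^{2i/3}.
\end{equation}
This is $e^{O(K)}$, so collections with $D>K/\sqrt{\log g}$ are
negligible. For the others, $p+i=j-o(K)$, and \eqref{eq:droplet} equals
$e^{K(f_x(t)+o(1))}(d_*/i)^{2i/3}$ with $t=xi/j$. This proves the upper
bound.

If $f_x$ has a unique maximum point $\tau$, the same estimate shows that
$i/K$ and $d_*/K$ tend to $\tau$ in conditional probability. Since
$D=o(K)$, the largest piece has size $2d_*/3+o(K)$. Its area is $2\pi$
times its size.

It remains to maximize $f_x$. We have
$f_x'(t)=\log((x-t)(\beta t)^{2/3}/\theta)$, which is strictly concave and
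tends to $-\infty$ at both ends of $(0,x)$. The only possible maximum
points are therefore $0$ and the larger zero of $f_x'$. For $0<r\leq1$,
\[
 \frac{f_x(rx)-f_x(0)}{rx}
 =\log\frac{x^{5/3}\beta^{2/3}}\theta-\frac53
 +\frac23\log r-\frac{1-r}r\log(1-r).
\]
The derivative of the right side in $r$ is $(5r/3+\log(1-r))/r^2$. Its
maximum is thus attained at $r=\rho$ and equals $\frac53\log(x/x_*)$.
Hence $0$ is the unique maximum point for $x<x_*$, and the larger zero of
$f_x'$ is the unique maximum point for $x>x_*$. At $x=x_*$ that zero is
$\rho x_*$.
\end{proof}

\appendix
\section{A tail bound for longer geodesics}\label{app:long}
The exact rates above use the disjointness of short geodesics. The order
$k\log k$ in the upper bound does not require it.

\begin{proposition}[Exponential moments]
For each $R>0$ there are $C,c>0$ such that $\PP(N_R\geq k)\leq Ck^{-ck}$
for all $k\geq1$ and all large $g$. Consequently, for every real $t$,
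\[
 \lim_{g\to\infty}\mathbb E_g\,e^{tN_R}=\exp\bigl(\Lambda(R)(e^t-1)\bigr).
\]
\end{proposition}
\begin{proof}
Choose a maximal multicurve whose components have length at most $R$, and
let $r$ be the number of components. We claim that $N_R\leq Cr$.

By the collar theorem, there is $\epsilon=\epsilon(R)>0$ with the
following property. A primitive closed geodesic of length at most $R$
through a point of injectivity radius less than $\epsilon$ is the core of
a collar, and no other such geodesic crosses it. These cores belong to the
multicurve.

Any other geodesic counted by $N_R$ contains an embedded essential loop
of length at most $R$. By maximality, this loop meets a component $\alpha$
of the multicurve or is homotopic to one. In either case the geodesic
passes through a point of injectivity radius at least $\epsilon$ that lies
on a loop of length at most $R$ homotopic to $\alpha$. In the annular
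cover associated with $\alpha$, such points lift to at most two annuli of
bounded diameter. They are therefore covered by two balls of bounded
radius, centered at points of injectivity radius at least $\epsilon$.
Comparison of areas in the universal cover shows that boundedly many
closed geodesics of length at most $R$ meet such a ball. This proves the
claim.

By \eqref{eq:moments} with $n=0$, we have $M_r(R)\leq(Cr^{-1/3})^r$. The
tail bound follows from Markov's inequality. It makes $e^{tN_R}$ uniformly
integrable, and \eqref{eq:MP} gives the limit.
\end{proof}

\end{document}
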